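\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Di}{\mathcal D}
\newcommand{\Li}{\mathcal L}
\newcommand{\Ni}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\di}{\,\mathrm d}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}
\newcommand{\Xb}{\mathbf X}
\newcommand{\Yb}{\mathbf Y}
\newcommand{\Sbf}{\mathbf S}
\newcommand{\pc}{p_{\rm NC}}
\newcommand{\sgn}{\operatorname{sgn}}

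\title{The multi-scaling law for coalescing heavy-tailed random walks of index $1<\alpha<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Consider coalescing random walks on $\Z$ whose symmetric jumps are attracted to a stable law of index $\al\in(1,2)$. The $N$-point correlation function decays as $t^{-N/\al-\theta_N+o(1)}$, where $\theta_N$ is the non-collision exponent of $N$ stable processes. For Brownian particles, and for marginally recurrent walks, the analogous exponent is proportional to $N(N-1)$. We prove that for every $\al\in(1,2)$ a different law holds:
\[
\theta_N=N-(\gamma_\al+o(1))N^{1/(1+\al)}\qquad(N\to\infty).
\]
The constant $\gamma_\al\in(0,\infty)$ is identified as a multiple of the pressure of a gas of non-colliding stable paths. We also obtain two terms of the expansion of $\theta_N$ as $\al\downarrow1$, and show that $\theta_N\to N-3/2$ as $\al\uparrow2$. Both statements correct predictions from the physics literature.
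\end{abstract}

\section{Introduction}

Put a particle on each site of $\Z^d$, let the particles move as independent rate 1 random walks, and merge any two that share a site. This system of {\em coalescing random walks} (CRW) is dual to the voter model, and it is the basic example of a diffusion-limited reaction. For simple random walks, the decay of its density $\rho_1(t)$ was found by Bramson and Griffeath \cite{BG80}.

Finer information is carried by the {\em $N$-point correlation function} $\rho_N(\xb,t)$, the probability that $N$ given sites are all occupied at time $t$. In low dimensions it is much smaller than $\rho_1(t)^N$, and its exponent is a nonlinear function of $N$. This is called {\em multi-scaling} \cite{MRZ06}. It has been established in the following forms:
\begin{equation}\label{known}
\frac{\rho_N(\xb,t)}{\rho_1(t)^N}\asymp
\begin{cases}
t^{-N(N-1)/4} & \text{for Brownian motions on $\R$ \cite{MRTZ06}},\\
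(\log t)^{-N(N-1)/2} & \text{for simple random walks on $\Z^2$ \cite{LTZ18}},\\
l(t)^{-N(N-1)/2} & \text{for heavy-tailed walks on $\Z$ of index $\al\le1$ \cite{Yu25}}.
\end{cases}
\end{equation}
Here $l$ is a truncated Green function, on which \cite{Yu25} imposes a mild condition when $\al=1$. In each case the $\binom N2$ pairs of particles contribute as though they were independent.

Yu \cite{Yu25} asks what happens for $\al>1$. There the rate equation method of van den Berg and Kesten \cite{BK02} breaks down, because the walks are strongly recurrent. The Karlin--McGregor formula is also unavailable, because paths can cross without meeting. For $N=1$, the order $t^{-1/\al}$ of the density comes from \cite{EMS13,MRV19}. For larger $N$, Goncharenko and Gopinathan \cite{GG10} studied the non-collision probability by a non-rigorous renormalization group calculation. They proposed an expansion of its exponent near $\al=1$, and expected the exponent to approach Fisher's value $N(N-1)/4$ \cite{Fis84} as $\al\uparrow2$.

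We determine the multi-scaling law for $1<\al<2$ as $N\to\infty$. It is not quadratic for any such $\al$. The exponent is asymptotically linear in $N$, and its nonlinear part is a fractional power of $N$.

\medskip\noindent{\bf Notation.} The letters $c,C$ stand for positive constants whose values may change. Subscripts indicate further dependence when it matters. We write $\Di_N$ for the set of points of $\R^N$ with distinct coordinates. Bold letters denote $N$-tuples. For $N$ independent processes started from $\xb$, the law is $\P_\xb$, and $\tau$ is the first time $t\ge0$ at which two of them are at the same point.

\subsection{Model and main result}

Let $p(\cdot)$ be a symmetric probability kernel whose support generates $\Z$. Assume that
\begin{equation}\label{jump}
x\mapsto\sum_{|y|\ge x}p(y)\quad\text{is regularly varying with index }-\al,\qquad 1<\al<2.
\end{equation}
Let $S$ be the rate 1 walk with kernel $p$. Let $X$ be the stable process with $\E e^{i\xi X_t}=e^{-t|\xi|^\al}$. Its L\'evy density is $c_\al|y|^{-1-\al}$, where $c_\al=\Gamma(1+\al)\sin(\pi\al/2)/\pi$. There is a $1/\al$-regularly varying function $B_t$ such that $S_t/B_t$ converges in law to $X_1$. Let $\xi_t\subset\Z$ be the occupied set of the CRW with $\xi_0=\Z$. For $\xb\in\Z^N\cap\Di_N$, put
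\[
\rho_N(\xb,t):=\P(x_1,\dots,x_N\in\xi_t),\qquad \pc(\xb,t):=\P_\xb(\tau>t),
\]
where the second probability refers to $N$ independent copies of $S$.

Our main results are Theorem~\ref{T:large} and its consequence for CRW, Theorem~\ref{T:npf}. We first introduce the exponents that they describe.

\begin{theorem}[Non-collision exponent]\label{T:exp}
There are numbers $\theta_N=\theta_N(\al)$, depending only on $N$ and $\al$, such that for every kernel satisfying \eqref{jump} and every $\xb\in\Z^N\cap\Di_N$,
\[
\pc(\xb,t)=t^{-\theta_N+o(1)}\qquad(t\to\infty).
\]
The same holds for $N$ copies of $X$ started from $\xb\in\Di_N$. Moreover $\theta_1=0$, $\theta_2=1-1/\al$ and $\theta_{N+1}\le\theta_N+1$.
\end{theorem}

Next, consider a gas of stable paths that start at time $0$, have finite lifetimes, and may not meet while alive. Starting points and lifetimes are weighted by Lebesgue measure. The partition function of this gas is
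\begin{equation}\label{Z}
Z(L,T):=\sum_{n\ge0}\frac1{n!}\int_{[0,L]^n}\!\di\xb\int_{[0,T]^n}\!\di\mathbf e\;
\P_\xb\big(X^i_s\ne X^j_s\text{ for all }i\ne j,\ s<e_i\wedge e_j\big).
\end{equation}
Clearly $1\le Z(L,T)\le e^{LT}$. Ignoring the interaction between paths that start in $[0,L]$ and in $[L,L+L']$ gives $Z(L+L',T)\le Z(L,T)Z(L',T)$. Also $Z$ increases with $T$. We can therefore define the {\em pressure} $\Pi_\al$ by
\[
\Pi_\al(T):=\lim_{L\to\infty}\frac{\log Z(L,T)}L,\qquad \Pi_\al:=\lim_{T\to\infty}\Pi_\al(T).
\]

\begin{theorem}[Many-particle asymptotics]\label{T:large}
For every $\al\in(1,2)$ we have $0<\Pi_\al<\infty$, and
\[
\lim_{N\to\infty}\frac{N-\theta_N(\al)}{N^{1/(1+\al)}}=\gamma_\al:=\frac2\al\,c_\al^{1/(1+\al)}\,\Pi_\al .
\]
\end{theorem}

For fixed $N$, we also find the behavior at both ends of the range of $\al$.

\begin{theorem}[Endpoint asymptotics]\label{T:end}
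Fix $N\ge2$.
\begin{enumerate}
\item[\rm(1)] As $\al\downarrow1$,
\[
\theta_N(\al)=\binom N2\Big(1-\frac1\al\Big)-3\binom N3(\al-1)^2+o\big((\al-1)^2\big).
\]
\item[\rm(2)] As $\al\uparrow2$, we have $\theta_N(\al)\to N-\frac32$.
\end{enumerate}
\end{theorem}

The counterpart of \eqref{known} is the following.

\begin{theorem}[Multi-scaling law]\label{T:npf}
Assume \eqref{jump}. For every $N\ge1$ and $\xb\in\Z^N\cap\Di_N$,
\[
\rho_N(\xb,t)=t^{-\chi_N+o(1)}\quad(t\to\infty),\qquad\text{where}\quad\chi_N=\frac N\al+\theta_N(\al).
\]
Consequently,
\[
\chi_N=\Big(1+\frac1\al\Big)N-(\gamma_\al+o(1))\,N^{1/(1+\al)}\qquad(N\to\infty).
\]
\end{theorem}

\begin{remark}
The first term in Theorem~\ref{T:end}(1) continues the exponent $\binom N2$ of \cite{Yu25} into the region $\al>1$, and it agrees with \cite[Eq.~(11)]{GG10}. For the second term that formula gives $6\log(3/4)\approx-1.73$ where we obtain $-3$. The limit in Theorem~\ref{T:end}(2) equals Fisher's exponent for $N=2,3$, and is strictly smaller for all $N\ge4$.
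\end{remark}

\subsection{Proof strategy}

We describe the idea behind Theorem~\ref{T:large}. A particle can keep clear of the others until time $t$ by making one early jump of size $t^{1/\al}$. This costs a factor $1/t$, and accounts for the leading term $N$.

The particle can also leave in stages, jumping at times $s_1\ll\dots\ll s_n$ to points with $|z_1|\ll\dots\ll|z_n|$. The weight of such a history can be regrouped as
\begin{equation}\label{regroup}
\prod_{j=1}^n\frac{c_\al\di s_j\di z_j}{|z_j|^{1+\al}}
=\di s_1\cdot\prod_{j=1}^{n-1}\frac{c_\al\di z_j\di s_{j+1}}{|z_j|^{1+\al}}\cdot\frac{c_\al\di z_n}{|z_n|^{1+\al}}.
\end{equation}
The last factor again gives $1/t$. Each middle factor describes a path that appears at $z_j$ at a negligible time and lives until $s_{j+1}$.

Any of the $N$ particles can supply such a path. Near the point $z$ we therefore see the gas \eqref{Z} with activity $(R/|z|)^{1+\al}$, where $R=(c_\al N)^{1/(1+\al)}$. By scaling, its pressure is $\Pi_\al R/|z|$. Integrating over $1\le|z|\le t^{1/\al}$ gives $\gamma_\al N^{1/(1+\al)}\log t$.

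Restricting to these histories proves the lower bound on the non-collision probability. For the upper bound we cut arbitrary trajectories at suitably defined outward jumps. The main difficulty then comes from pieces that live much longer than the local time scale $(|z|/R)^\al$, because \eqref{regroup} gives them a large weight. We show that a piece without outward jumps is confined to a small central region, where many pieces cannot coexist.

Theorem~\ref{T:exp} and Theorem~\ref{T:end}(2) follow from estimates on the killed semigroup in a weighted norm. Theorem~\ref{T:end}(1) uses $\prod_{i<j}|x_i-x_j|^{\al-1}$ as an approximate substitute for the Vandermonde determinant.

\subsection{Discussion}

By Theorem~\ref{T:large}, no formula of Karlin--McGregor type can lead to a quadratic exponent when $1<\al<2$. The quadratic law survives only to first order in $\al-1$, for fixed $N$. Our statements in $t$ are at the level of exponents, and we do not give closed formulas for $\Pi_\al$ or for the individual $\theta_N$ with $N\ge3$.

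Several ingredients have precedents. Denisov and Wachtel \cite{DW12} showed that one large jump can change the exponent for ordered walks of finite variance. The bound $\theta_{N+1}\le\theta_N+1$ has the same origin, whereas the correction $N^{1/(1+\al)}$ is produced by repeated jumps at all scales. Lemma~\ref{L:hvz} is an essential spectral radius argument, in the spirit of the HVZ theorem for many-body operators. Products of two-body harmonic functions were considered for planar non-collision problems in \cite{Gau09}. The definition of the pressure follows the usual pattern \cite{Rue69}. As far as we know, the reduction to a gas through \eqref{regroup} is new.

\medskip\noindent{\bf Organization.} Section~\ref{S:rw} collects estimates for walks and stable processes. Section~\ref{S:col} proves Theorems~\ref{T:exp}--\ref{T:end}. Section~\ref{S:crw} deduces Theorem~\ref{T:npf}.

\section{Heavy-tailed random walks and stable processes}\label{S:rw}

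\subsection{Transition probability and large jumps}

We use the following standard facts; see \cite{Ber96,Sat99}. The density $g_t$ of $X_t$ is smooth, bounded, symmetric and unimodal. By scaling and unimodality,
\begin{equation}\label{dens}
g_u(x)\le(v/u)^{1/\al}g_v(x)\qquad(0<u\le v).
\end{equation}
Also $\P_0(\sup_{s\le1}|X_s|>b)\le Cb^{-\al}$.

We shall cut a path at selected jumps. Start $X$ from $z_0$ at time $s_0$. Given jump times $s_1<\dots<s_n$, let $z_j=X_{s_j}$, and let $\omega^j$ be the path on $[s_j,s_{j+1})$, where $s_{n+1}=\infty$. For a nonnegative function $\Phi$ of these data, the compensation formula, applied $n$ times, gives
\begin{equation}\label{mecke}
\E\sum_{s_1<\dots<s_n}\Phi=\int_{s_0<s_1<\dots<s_n}\!\!\di\mathbf s\int_{\R^n}\!\di\mathbf z\;
\E\Big[\Phi\prod_{j=1}^n\frac{c_\al}{|z_j-\omega^{j-1}_{s_j-}|^{1+\al}}\Big].
\end{equation}
On the right, the $\omega^j$ are independent stable paths started from $z_j$ at time $s_j$.

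For $r\ge1$, define the rescaled killed kernel
\[
Q_rf(\xb):=\E_\xb\big[f(r^{-1/\al}\Xb_{r-1});\,\tau>r-1\big].
\]
Scaling gives $Q_{rs}=Q_rQ_s$. For $r>1$ we have $Q_r(\xb,\mathrm d\yb)\le C_r\di\yb$.

\begin{lemma}[Minorization]\label{L:minor}
Let $\al<2$, let $K\subset\Di_N$ be compact, and let $\de>0$. For $\xb\in K$, on the set $\{\min_{i\ne j}|y_i-y_j|\ge\de\}$,
\[
Q_r(\xb,\mathrm d\yb)\ge c\prod_i(1+|y_i|)^{-1-\al}\di\yb.
\]
The constant is uniform for $r$ in compact subsets of $(1,\infty)$.
\end{lemma}

\begin{proof}
We may assume that $\de\le1$ and that all gaps of points of $K$ are at least $\de$. Choose integers $w_1,\dots,w_N$ at distance at least $10$ from each other and from all $x_j$ and $r^{1/\al}y_j$. They can be taken bounded by a constant that depends only on $N$.

Split each $X^i$ into its jumps of size greater than $1$ and an independent remainder. With positive probability, all remainders stay smaller than $\de/10$ up to time $r-1$. Require each particle to make exactly two large jumps. The first occurs in the first half of the time interval and lands within distance $1$ of $w_i$. The second occurs in the second half, and has the size needed for the path to end at $r^{1/\al}y_i$. No collision occurs on this event, and the size of the second jump has density at least $c(1+|y_i|)^{-1-\al}$.
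\end{proof}

\subsection{First hitting time}

Here $\al=2$ is allowed, in which case $X$ is a Brownian motion. Let $T_0$ be the time at which the difference of two copies of $X$ hits zero. By \cite[Section~II.5]{Ber96},
\begin{equation}\label{hit}
\E_ze^{-\lambda T_0}=\int\frac{\cos(z\xi)\di\xi}{\lambda+2|\xi|^\al}\bigg/\int\frac{\di\xi}{\lambda+2|\xi|^\al}.
\end{equation}
A Tauberian theorem gives $\P_1(T_0>t)\sim ct^{-(1-1/\al)}$. By scaling,
\begin{equation}\label{close}
\P_z(T_0>t)\to0\quad\text{as }z\to0,\text{ for each }t>0.
\end{equation}

\begin{lemma}[Convergence of collision times]\label{L:conv}
Consider either of the following sequences:
\begin{enumerate}
\item[\rm(a)] $Y^n_t=S_{s_nt}/B_{s_n}$ with $s_n\to\infty$, where $X$ has index $\al$;
\item[\rm(b)] $Y^n$ is stable of index $\al_n\uparrow2$, where $X$ has index $\al=2$.
\end{enumerate}
Start $N$ independent copies of $Y^n$ from points $\xb_n\to\xb\in\R^N$. Then for each $t>0$, the pair $(\Yb^n_t,1_{\{\tau>t\}})$ converges in law to $(\Xb_t,1_{\{\tau>t\}})$ under $\P_\xb$. Moreover $\limsup_n\E|Y^n_t-Y^n_0|^\beta<\infty$ for $0<\beta<\al$.
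\end{lemma}

\begin{proof}
The moment bound and the convergence of paths in the Skorokhod topology are classical. We may assume that the paths converge almost surely. Fix a pair of coordinates, and let $T_0^n$ and $T_0$ be their collision times. Every finite limit point of $(T^n_0)$ is a time at which the limiting difference, or its left limit, vanishes. By quasi-left-continuity, $\liminf T_0^n\ge T_0$ almost surely.

Formula \eqref{hit} holds for $Y^n$, with $|\xi|^\al$ replaced by its characteristic exponent $\psi_n(\xi)$. In case (a) the integrals run over $|\xi|\le\pi B_{s_n}$. We have $\psi_n(\xi)\to|\xi|^\al$. By Potter's bounds \cite[Thm~1.5.6]{BGT89}, there is $a>1$ with $\psi_n(\xi)\ge c|\xi|^a$ for $|\xi|\ge1$ in the domain of integration. Hence $\E e^{-T_0^n}\to\E e^{-T_0}$.

Together with the almost sure inequality, this gives $e^{-T^n_0}\to e^{-T_0}$ in $L^1$. Since $\P(T_0=t)=0$, the lemma follows.
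\end{proof}

\subsection{Exponential moments for three particles}

This subsection is needed only for Theorem~\ref{T:end}(1). Fix $\kappa\in(0,\frac1{12}]$ and assume $1<\al\le1+\kappa/2$. Put
\[
\Delta_t:=(X^1_t-X^2_t,\,X^1_t-X^3_t),\qquad U(z):=|z|^{\kappa-\al}\big(|z_1|^{-\kappa}+|z_2|^{-\kappa}\big)\quad(z\in\R^2).
\]

\begin{lemma}\label{L:expmom}
Let $H$ be positively homogeneous of degree $-\al$, with $|H|\le U$. Set $m(H):=\E_0H(\Delta_1)$. There are $c,C$, depending only on $\kappa$, such that for $|\lambda|\le c$ and $z\ne0$,
\[
\E_z\exp\Big(\lambda\int_0^tH(\Delta_s)\di s\Big)=O\big(t^{\lambda m(H)+C\lambda^2}\big)\qquad(t\to\infty).
\]
\end{lemma}

\begin{proof}
Write $H=(H+2U)-2U$. By the Cauchy--Schwarz inequality, it suffices to treat the case $U\le H\le3U$. For $|a|\le1/4$, let $f(z)=H(z)|z|^{-a}$. Polar coordinates show that $\int f1_{\{f>1\}}\le C$.

The density of $\Delta_s-\Delta_0$ is $v\mapsto\int g_s(x)g_s(x-v_1)g_s(x-v_2)\di x$. For $s=1$, this density and its gradient are bounded in $L^1\cap L^\infty$, uniformly in $\al$. Hence $z\mapsto\E_zf(\Delta_1)$ is bounded and Lipschitz. Let $m_a=\E_0f(\Delta_1)$ and $m=m(H)$. Then $c\le m\le C$ and $m_a=m+O(|a|)$. By scaling, $\E_0f(\Delta_s)=m_as^{-1-a/\al}$, and
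\begin{equation}\label{fl}
\E_zf(\Delta_s)=s^{-1-a/\al}\big(m_a+O(s^{-1/\al})\big)\qquad(|z|=1,\ s\ge1).
\end{equation}
For $s\le1$ and $|v|\ge1/2$, the above density is at most $\|g_s\|_\infty\, g_{2s}(1/4)\le C$. Each coordinate of $\Delta_s$ has a moment of order $-\kappa$ bounded by $Cs^{-\kappa/\al}$. Distinguishing whether $|\Delta_s|\le1/2$, we get
\begin{equation}\label{fs}
\E_zf(\Delta_s)\le Cs^{-\kappa}\qquad(|z|=1,\ s\le1).
\end{equation}

Define
\[
u(z):=\int_0^\infty\E_zf(\Delta_s)\di s\quad(a>0),\qquad
u(z):=\int_0^\infty\big(\E_0f(\Delta_s)-\E_zf(\Delta_s)\big)\di s\quad(a<0).
\]
In both cases, \eqref{fl}, \eqref{fs} and scaling give $u(z)=(\al m/|a|+O(1))|z|^{-a}$. This is positive for small $|a|$. By the Markov property, $u(\Delta_t)+\sgn(a)\int_0^tf(\Delta_s)\di s$ is a martingale. Therefore
\[
u(\Delta_t)\exp\Big(\sgn(a)\int_0^t(f/u)(\Delta_s)\di s\Big)
\]
is a nonnegative local martingale. We have $\sgn(a)f/u\ge\lambda'H$, where $\lambda'=a/(\al m)-Ca^2$. Thus $\E_z[|\Delta_t|^{-a}e^{\lambda'\int_0^tH}]$ is bounded in $t$.

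Put $\vartheta=1-4|a|$. For $|b|\le1/4$ we have $\E_z|\Delta_t|^b=O(t^{b/\al})$. H\"older's inequality gives
\[
\E_ze^{\vartheta\lambda'\int_0^tH}\le\Big(\E_z\big[|\Delta_t|^{-a}e^{\lambda'\int_0^tH}\big]\Big)^{\vartheta}\Big(\E_z|\Delta_t|^{a\vartheta/(1-\vartheta)}\Big)^{1-\vartheta}=O(t^{a\vartheta/\al}).
\]
The number $\lambda=\vartheta\lambda'=a/(\al m)+O(a^2)$ depends continuously on $a$, so it takes all small nonzero values. Finally, $a\vartheta/\al=\lambda m+O(\lambda^2)$.
\end{proof}

\section{First collision time of random walks}\label{S:col}

\subsection{Proof of Theorem~\ref{T:exp}}

For a compact set $K\subset\Di_N$ of positive measure, put $u_K(r):=\int_KQ_r1_K(\xb)\di\xb$. Let $\al<2$. By Lemma~\ref{L:minor}, the bounded function $u_K$ is locally bounded away from zero on $(1,\infty)$. The same lemma gives, for any other such set $K'$,
\begin{equation}\label{super}
u_K(2rs)\ge c\,u_K(r)u_K(s),\qquad u_K(4r)\ge c\,u_{K'}(r),\qquad \inf_{\xb\in K'}Q_{2r}1_K(\xb)\ge c\,u_K(r).
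\end{equation}
By Fekete's lemma there is $\theta_N\in[0,\infty)$, independent of $K$, such that
\begin{equation}\label{theta}
u_K(r)=r^{-\theta_N+o(1)}\qquad\text{and}\qquad u_K(r)\le C_Kr^{-\theta_N}.
\end{equation}
Set $\theta_0=0$. For $\al=2$, set $\theta_N=N(N-1)/4$. The inequality in \eqref{theta} then holds by the Karlin--McGregor formula; see \cite{Gra99}.

\begin{lemma}\label{L:plus}
If $\al<2$, then $\theta_{N+1}\le\theta_N+1$.
\end{lemma}

\begin{proof}
Clearly $\theta_1=0$, so let $N\ge1$. Fix $\de>0$ and $K\subset\Di_N$. By \eqref{super}, there is $M>1$ with $Q_M1_K\ge2M^{-\theta_N-\de}$ on $K$. Choose $b$ so large that, from any point of $K$, the probability of leaving $[-b,b]^N$ by time $M-1$ is less than $M^{-\theta_N-\de}$.

Let $r=M^n$ and iterate $n$ times. With probability at least $r^{-\theta_N-\de}$, the $N$ particles do not collide by time $r-1$, stay in $r^{1/\al}[-b,b]$, and end in $r^{1/\al}K$. A further particle started in $J=r^{1/\al}[4b,5b]$ stays in $r^{1/\al}[2b,7b]$ with probability at least $c$.

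Put $K'=K\times[2b,7b]$. By Lemma~\ref{L:minor}, $Q_2(\xb,K\times J)\ge c/r$ for $\xb\in K'$. Hence $u_{K'}(2r)\ge cr^{-\theta_N-\de-1}$.
\end{proof}

We must also control configurations in which some particles are far away. For $0<\beta<\al\le2$ and a nonnegative kernel $P$, define
\[
W(\xb):=\prod_{i=1}^N(1+|x_i|)^\beta,\qquad\|P\|:=\sup_\xb\frac{PW(\xb)}{W(\xb)}.
\]
Let $A_N(r):=\|Q_r\|$ and $A_0(r):=1$. The function $A_N$ is locally bounded and submultiplicative. Thus
\[
\theta^\beta_N:=\lim_{r\to\infty}\frac{-\log A_N(r)}{\log r}=\sup_{r>1}\frac{-\log A_N(r)}{\log r}
\]
exists. If $\al<2$, then $\theta_N^\beta\le\theta_N$, because $u_K\le C_KA_N$.

\begin{lemma}\label{L:hvz}
For $1<\al\le2$ and $0<\beta<\al$,
\[
\theta_N^\beta\ge\Theta_N(\beta):=\min_{0\le k\le N}\big\{\theta_k+(N-k)\beta/\al\big\}.
\]
\end{lemma}

\begin{proof}
Fix $M>1$. Put $Q=Q_M$ and $\lambda=2A_{N-1}(M)M^{-\beta/\al}$. We claim that for a large enough compact $K\subset\Di_N$, the kernels $Q'=1_KQ1_K$ and $Q''=Q-Q'$ satisfy $\|Q''\|\le\lambda$. There are three kinds of starting points.
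\begin{itemize}
\item If some $|x_i|$ is large, ignore the collisions of particle $i$. Its factor in $QW/W$ tends to $M^{-\beta/\al}$ as $|x_i|\to\infty$, so $QW\le\lambda W$.
\item If $\xb$ is bounded and two coordinates are close enough, then $QW\le\lambda W$ by \eqref{close} and uniform integrability.
\item The other points lie in a compact subset of $\Di_N$. There $Q(W1_{K^c})\to0$ uniformly as $K\uparrow\Di_N$, by the density bound and uniform integrability.
\end{itemize}
This proves the claim. Now split $Q^n$ according to the first and last occurrence of $Q'$:
\[
Q^n=(Q'')^n+\sum_{a+b=n-1}(Q'')^aQ'(Q'')^b+\sum_{a+b+j=n-2}(Q'')^aQ'Q^jQ'(Q'')^b.
\]
Since $Q'$ has a bounded density supported in $K\times K$, we have $\|Q'Q^jQ'\|\le Cu_K(M^j)\le CM^{-j\theta_N}$. Therefore $A_N(M^n)\le Cn^2\max(\lambda,M^{-\theta_N})^n$. Letting $n\to\infty$ and then $M\to\infty$ gives
\[
\theta_N^\beta\ge\min(\theta_N,\ \theta_{N-1}^\beta+\beta/\al).
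\]
The lemma follows by induction on $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exp}]
By Lemma~\ref{L:plus}, $\Theta_N(\beta)\to\theta_N$ as $\beta\uparrow\al$. The weight $W\ge1$ increases with $\beta$. So \eqref{super} and Lemma~\ref{L:hvz} give, for all $\xb\in\Di_N$ and $\beta<\al$,
\begin{equation}\label{both}
Q_r1_K(\xb)=r^{-\theta_N+o(1)},\qquad Q_rW(\xb)=r^{-\theta_N+o(1)}.
\end{equation}
The probability $\P_\xb(\tau>r-1)$ lies between these two quantities. This settles the stable case, and \eqref{hit} gives $\theta_2=1-1/\al$.

For the walks, fix $M>1$. On $B_s^{-1}\Z^N$, define
\[
Q^{(s)}f(\xb):=\E_{B_s\xb}\big[f(\Sbf_{(M-1)s}/B_{Ms});\,\tau>(M-1)s\big].
\]
Take any $s_n\to\infty$ and any starting points $\xb_n$. Along a subsequence, some $k$ coordinates converge and the others tend to infinity in absolute value. Ignore all collisions that involve the latter. Lemma~\ref{L:conv} then yields
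\begin{equation}\label{limsup}
\limsup_{s\to\infty}\|Q^{(s)}\|\le\bar A(M):=\max_{0\le k\le N}A_k(M)M^{-(N-k)\beta/\al}.
\end{equation}
By Lemma~\ref{L:hvz}, $\bar A(M)\le M^{-\Theta_N(\beta)+o(1)}$ as $M\to\infty$. For large $s$, the Markov property at times $s,Ms,M^2s,\dots$ gives $\pc(\xb,M^ns)\le C(2\bar A(M))^n$. Letting $n\to\infty$, $M\to\infty$ and $\beta\uparrow\al$ proves the upper bound.

For the lower bound, assume $x_1<\dots<x_N$ and take $K=\prod_i[2i,2i+1]$. By Lemma~\ref{L:conv}, compactness and \eqref{super},
\[
\liminf_{s\to\infty}\ \inf_KQ^{(s)}1_K\ge\inf_KQ_M1_K\ge M^{-\theta_N+o(1)}.
\]
For large $s$, the walks reach $B_sK$ at time $s$ without collision with positive probability. Indeed, they may move one after another, the rightmost first, by repeating a fixed positive jump. Iterating as before completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T:large}}

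Throughout this subsection, $L,T\ge1$ are fixed before $N$ is taken large, and $N$ is fixed before $t\to\infty$. Put
\[
R:=(c_\al N)^{1/(1+\al)},\qquad\ell_m:=(1+L/R)^m,\qquad I_m:=[R\ell_m,R\ell_{m+1})\quad(m\ge0).
\]
We call $I_m$ and $-I_m$ the {\em blocks of scale} $\ell_m$. They have length $L\ell_m$, and
\begin{equation}\label{activity}
Nc_\al(R\ell_m)^{-1-\al}=\ell_m^{-1-\al}.
\end{equation}
Dividing space by $\ell_m$ and time by $\ell_m^\al$ turns $\ell_m^{-1-\al}\di z\di e$ into Lebesgue measure and preserves the law of $X$. The number of blocks of scale at most $t^{1/\al}$ is
\begin{equation}\label{blocks}
\nu\log t+O_N(1),\qquad\text{where}\quad\nu:=\frac2{\al\log(1+L/R)}\sim\frac{2R}{\al L}\quad(N\to\infty).
\end{equation}

\begin{proposition}[Lower bound]\label{P:low}
We have $\Pi_\al>0$ and $\liminf_{N\to\infty}(N-\theta_N)/R\ge\frac2\al\Pi_\al$.
\end{proposition}

\begin{proof}
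{\it Step 1: Truncating the gas.} Let $Z^\circ(L,T)$ be defined as in \eqref{Z}, with every path required to stay in $(0,L)$ while alive. Then $Z^\circ(L,T)>1$ and $Z(nL,T)\ge Z^\circ(L,T)^n$. Hence $\Pi_\al>0$.

The paths that leave $(0,L)$ have total weight at most $C_T:=2T\,\E_0\sup_{s\le T}|X_s|<\infty$. Ignoring their interactions gives $Z\le e^{C_T}Z^\circ$. Therefore
\begin{equation}\label{conf}
L^{-1}\log Z^\circ(L,T)\to\Pi_\al(T)\qquad(L\to\infty).
\end{equation}
Fix $\eta\in(0,1)$ and an integer $n_0$. Let $Z^*$ be the part of $Z^\circ(L,T)$ with at most $n_0$ paths, all of lifetime at least $\eta$. Choose $D\ge2/\eta$ with $\eta D^\al>T$. Take $N$ so large that $L/R\le\eta$.

{\it Step 2: A family of surviving histories.} Use the blocks whose scale lies in $[D,(t/T)^{1/\al}]$. In each block, take a rescaled configuration counted by $Z^*$. Label all paths by elements of $\{1,\dots,N\}$, in such a way that the scales of two paths with the same label differ by a factor of at least $D$. Each path conflicts with at most $N_0=O(R)$ others. So a collection of $n$ paths has at least $(N-N_0)^n$ labelings, and $N_0/N\to0$.

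Start the $N$ particles at distinct points of $(0,1)$. Particle $i$ stays in its own small subinterval of $(0,1)$ until a time in $[0,1]$. It then follows the paths labeled $i$ in increasing order of scale. It jumps onto the first one immediately, and onto each later one when the previous one ends. These times increase, because $\eta D^\al>T\ge1$.

When no path is left, particle $i$ jumps into $Rt^{1/\al}[4i,4i+1]$. It stays within distance $Rt^{1/\al}$ of its landing point until time $t$. No collision occurs in such a history.

{\it Step 3: The weight of these histories.} The prescribed jumps occur exactly when a particle changes region, so they are determined by its trajectory. We may therefore compute the probability by \eqref{mecke}, with no overcounting.

The initial and final parts of each trajectory, including the last jump, contribute at least $c_N/t$. A jump into a block of scale $\ell_m$ has length at most $(1+2\eta)R\ell_m$. Its density is thus at least $(1+2\eta)^{-3}c_\al(R\ell_m)^{-1-\al}$.

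After inserting this bound, each piece starts from Lebesgue measure on its block, at its arrival time $s$. Lebesgue measure is invariant for $X$. So this path measure dominates the one obtained by starting from Lebesgue measure on the block at time $0$, requiring the path to stay in the block, and observing it from time $s$ on. We may consequently replace all pieces by paths started at time $0$, and forbid collisions from time $0$.

The departure times are integrated against Lebesgue measure, and they are the lifetimes of the paths. Sum over labelings and use \eqref{activity}. Each block then contributes at least $\zeta^{n_0}Z^*$, where $\zeta=(1+2\eta)^{-3}(1-N_0/N)$. By \eqref{blocks},
\[
\P_\xb(\tau>t)\ge c_N\,t^{-N}\,(\zeta^{n_0}Z^*)^{\nu\log t}.
\]
It follows that
\[
\liminf_{N\to\infty}\frac{N-\theta_N}R\ge\frac2{\al L}\log\big((1+2\eta)^{-3n_0}Z^*\big).
\]
Let $\eta\to0$, $n_0\to\infty$, $L\to\infty$ and $T\to\infty$, in this order, and use \eqref{conf}.
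\end{proof}

The upper bound needs a confinement estimate for paths that make no large outward jump.

\begin{lemma}[Confinement]\label{L:confine}
Fix $\Lambda\ge1$, $q>0$ and $a\in(0,1]$. For $u\le1$, let $\Ni$ be the event that $|X_s|\le\Lambda\max(|X_{s-}|,2R)$ for all $0<s\le u$. If $R$ is large enough, then for all $u\le1$, $y\in\R$ and $b\ge\max(|y|,aR)$,
\[
\E_y\big[\max(|X_u|,b)^q;\,\Ni\big]\le2b^q.
\]
\end{lemma}

\begin{proof}
Let $b'=\max(b,2R)\le2b/a$ and $X^*=\sup_{s\le u}|X_s|$. On $\Ni$, when $|X|$ first exceeds the level $(2\Lambda)^nb'$, it is at most half of the next level. Reaching the next level requires a further displacement of at least $R$. The strong Markov property gives
\[
\P_y\big(X^*>(2\Lambda)^nb',\ \Ni\big)\le(CR^{-\al})^n\qquad(n\ge1).
\]
Choose $\de>0$ with $(1+\de)^q=3/2$. The expectation is at most
\[
\tfrac32b^q+C(\de aR)^{-\al}(2\Lambda b')^q+\sum_{n\ge1}\big((2\Lambda)^{n+1}b'\big)^q(CR^{-\al})^n.
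\]
The last two terms are $o(b^q)$ as $R\to\infty$, uniformly in $b$.
\end{proof}

\begin{proposition}[Upper bound]\label{P:up}
There is $C$, depending only on $\al$, such that for $T=4^k$ with an integer $k\ge1$,
\[
\limsup_{N\to\infty}\frac{N-\theta_N}R\le\frac2\al\Pi_\al(T)+CT^{-1/(2\al)}.
\]
\end{proposition}

\begin{proof}
{\it Step 1: Cutting the trajectories.} Fix $\eta\in(0,1/4)$ and put $\Lambda=\eta^{-2}$. Call a jump from $z'$ to $z$ at time $s$ an {\em escape} if
\[
|z|\ge\Lambda\max(|z'|,Rs^{1/\al}).
\]
The density of such a jump satisfies
\begin{equation}\label{esc}
c_\al|z-z'|^{-1-\al}\le(1-\eta)^{-3}c_\al|z|^{-1-\al}.
\end{equation}
Start the particles at time $1$, from Lebesgue measure on a box $K\subset\Di_N\cap[\Lambda R,\infty)^N$. Then $u_K(2t)$ is at most the measure of the event that no collision occurs in $[1,2t]$.

Stop each particle at an independent time that is uniform on $[t,2t]$, and cut its trajectory at all earlier escapes. A {\em piece} has a birth time $s$, a starting point $z$ and an end time $e$. Here $s$ equals $1$ or the end time of the previous piece, and $|z|\ge\Lambda Rs^{1/\al}$. The stopping times have density $1/t$, so \eqref{mecke} and \eqref{esc} give
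\begin{equation}\label{cut}
u_K(2t)\le C_N\,t^{-N}\sum_{n_1,\dots,n_N\ge1}\int\Pc\prod_{\text{pieces}}\frac{c_\al\di z\di e}{(1-\eta)^3|z|^{1+\al}}.
\end{equation}
In this formula particle $i$ has $n_i$ pieces, whose end times increase and lie in $[1,2t]$. The factor $\Pc$ is the probability that independent stable paths with the given data $(s,z,e)$ make no escape and do not meet.

Call a piece {\em short} if $e\le T(|z|/R)^\al$, and {\em long} otherwise. Ignoring collisions between the two kinds gives $\Pc\le\Pc_{\rm short}\Pc_{\rm long}$. We bound both factors by quantities that do not involve the birth times.

{\it Step 2: Short pieces.} Put $\sigma(z)=\eta(|z|/R)^\al$. The birth time satisfies $s\le\eta\sigma(z)$. We test a piece for collisions only during $[\sigma(z),e)$, which may be empty. By \eqref{dens}, its law on this interval is at most $(1-\eta)^{-1}$ times that of a path started from $z$ at time $0$. We make this replacement. We also ignore all collisions, except those between pieces that start in the same block of scale at most $t^{1/\al}$.

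For large $N$, a short piece starting in a block of scale $\ell_m$ has $\sigma(z)\le2\eta\ell_m^\al$ and $e\le(T+\eta)\ell_m^\al$. Accordingly, let $Z_\eta$ be defined as in \eqref{Z} with three changes: lifetimes range over $[0,T+\eta]$, collisions before time $2\eta$ are allowed, and each path carries a factor $(1-\eta)^{-4}$. By dominated convergence,
\begin{equation}\label{Zeta}
Z_\eta\to Z(L,T)\qquad(\eta\to0).
\end{equation}

{\it Step 3: Long pieces.} Say that a long piece has type $(i,j)$ if
\[
2^{i-1}<(|z|/R)^\al\le2^i\qquad\text{and}\qquad2^j\le e<2^{j+1}.
\]
Then $1\le i\le j\le\log_2(2t)$ and $j-i\ge2k-1$. The {\em windows} of the piece are the intervals $[2^l,2^{l+1})$ with $i+k\le l<j$. It is alive in all of them, and their number is
\[
w=j-i-k\ge k-1.
\]
Put $r=2^{-k/\al}R$. Let $Y_l$ be the position of the piece at time $2^l$, divided by $2^{l/\al}$. Call the piece {\em central} in its window $l$ if $|Y_l|\le2r$. Let $J$ be the number of pairs (long piece, window) for which the piece is central.

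We first show that central pieces are costly. By \eqref{close}, choose $\de>0$, depending only on $\al$, such that two particles at distance at most $\de$ avoid each other for unit time with probability at most $2^{-18}$. Among $n$ points of $[-2r,2r]$ there are at least $(n-4r/\de-1)/2$ disjoint pairs at distance at most $\de$. So, given the past, a window with $n$ central pieces is free of collisions with probability at most $2^{-9n+C(r+1)}$. Conditioning successively on the windows gives
\begin{equation}\label{cost}
\E\big[2^{9J};\text{ no collision}\big]\le(2t)^{C(r+1)}.
\end{equation}

We next show that a piece without escapes is usually central. Let $\Psi(y)=\max(|y|/r,1)^{9\al}$. After scaling window $l$ to $[1,2)$, apply Lemma~\ref{L:confine} with $q=9\al$, $a=2^{-k/\al}$ and $b=\max(|Y_l|,2^{1/\al}r)$. For large $N$,
\[
\E\big[\Psi(Y_{l+1});\text{ no escape in window }l\,\big|\,Y_l\big]\le2\Psi(2^{-1/\al}Y_l).
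\]
The right side equals $2^{-8}\Psi(Y_l)$ if the piece is not central. It is at most $2\Psi(Y_l)$ in any case. At the first window $l=i+k$ we have $|z|\le r2^{l/\al}$. Applying the lemma between the birth time and $2^l$ gives $\E[\Psi(Y_{i+k});\text{ no escape so far}]\le2$. Since $\Psi\ge1$ and the pieces are independent,
\begin{equation}\label{stay}
\E\big[2^{-9J};\text{ no escape}\big]\le\prod_{\text{long pieces}}2\cdot2^{-8w}.
\end{equation}
Combining \eqref{cost} and \eqref{stay} by the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{long}
\Pc_{\rm long}\le(2t)^{C(r+1)}\prod_{\text{long pieces}}2\cdot2^{-4w},
\end{equation}
where $C$ depends only on $\al$.

{\it Step 4: Summation.} The bounds of Steps 2 and 3 are symmetric functions of the pairs $(z,e)$. Insert them in \eqref{cut}, and enlarge the domain of each pair to $\{|z|\ge\Lambda R,\ 1\le e\le2t\}$. The ordering of the end times contributes $\prod_i1/n_i!$, and
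\[
\sum_{n_1+\dots+n_N=n}\ \prod_i\frac1{n_i!}\le\frac{N^n}{n!}.
\]
Thus each piece acquires a factor $N$. The sum now factorizes over classes of pieces that do not interact.
\begin{itemize}
\item By \eqref{activity} and scaling, the short pieces of a block of scale at most $t^{1/\al}$ contribute at most $Z_\eta$.
\item The other short pieces have $|z|\ge Rt^{1/\al}$ and $e\le2t$. Their total weight is $O_N(1)$, so they contribute a factor $C_N$.
\item The pieces of type $(i,j)$ have total weight at most $CR^{1+\al}(R^\al2^i)^{-1}2^j=CR\,2^{w+k}$. By \eqref{long}, all long pieces together contribute at most
\[
(2t)^{C(r+1)}\exp\Big(CR\log(2t)\sum_{w\ge k-1}2^{k-3w}\Big)\le(2t)^{C(r+1)}.
\]
Here we used $R2^{-2k}\le r$.
\end{itemize}
By \eqref{blocks}, we conclude that
\[
u_K(2t)\le C_N\,t^{-N}\,Z_\eta^{\nu\log t}\,t^{C(r+1)}.
\]
Since $r/R=T^{-1/(2\al)}$, this and \eqref{theta} give
\[
\limsup_{N\to\infty}\frac{N-\theta_N}R\le\frac{2\log Z_\eta}{\al L}+CT^{-1/(2\al)}.
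\]
Let $\eta\to0$, using \eqref{Zeta}, and then let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:large}]
Proposition~\ref{P:low}, together with Proposition~\ref{P:up} for $T=4$, shows that $0<\Pi_\al<\infty$. Letting $T\to\infty$ in Proposition~\ref{P:up} then gives $(N-\theta_N)/R\to2\Pi_\al/\al$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:end}}

\begin{proof}[Proof of part \rm(1)]
The case $N=2$ is contained in Theorem~\ref{T:exp}, so let $N\ge3$. Put $\eps=\al-1$, $\kappa=1/(4N)$ and $\upsilon=\binom N2$. Assume that $\eps\le\kappa/2$ is small. Constants $C$ may depend on $N$, but not on $\eps$.

{\it Step 1: An almost harmonic function.} Let $h(\xb)=\prod_{i<j}|x_i-x_j|^\eps$ and $a(w)=|1+w|^\eps-1$. Let $\Li$ be the generator of $\Xb$, and put $V=\Li h/h$ on $\Di_N$. The function $|u|^{\al-1}$ is a multiple of the potential kernel of $X$, so it is harmonic off the origin. In other words, the principal value of $\int a(w)|w|^{-1-\al}\di w$ is zero. Expanding the product in $h$ therefore gives
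\begin{equation}\label{V}
V(\xb)=\sum_i\ \sum_{A\not\ni i,\ |A|\ge2}c_\al\int\prod_{j\in A}a\Big(\frac y{x_i-x_j}\Big)\frac{\di y}{|y|^{1+\al}}.
\end{equation}
We have $|a(w)|\le C\eps|w|$ for $|w|\le1/2$. Otherwise $|a(w)|\le C\eps(|w|^\kappa+|\log|1+w||)$. Hence, on the shell $b\le|y|\le2b$ with normalized Lebesgue measure, the $L^N$ norm of $a(y/u)$ is at most $C\eps\min\{b/|u|,(b/|u|)^\kappa\}$.

Fix $i$ and $A$. Let $u_1,u_2$ be the two smallest of the differences $x_i-x_j$, $j\in A$, in absolute value, with $|u_1|\le|u_2|$. Apply H\"older's inequality on dyadic shells. The corresponding term of \eqref{V} is bounded by
\[
C\eps^{|A|}\bigg(\sum_{b\le|u_2|}\frac{b^{1+\kappa-\al}}{|u_1|^\kappa|u_2|}+\Big|\frac{u_2}{u_1}\Big|^\kappa\sum_{b>|u_2|}b^{-\al}\Big(\frac b{|u_2|}\Big)^{N\kappa}\bigg)\le C\eps^{|A|}U(u_1,u_2),
\]
where $b$ runs over the powers of $2$. Define
\[
F(u_1,u_2):=\eps^{-2}c_\al\int a(y/u_1)a(y/u_2)|y|^{-1-\al}\di y.
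\]
This function is homogeneous of degree $-\al$, and $|F|\le CU$. We have shown that
\[
\eps^{-2}V(\xb)=\sum_{(i,\{j,k\})}\big(F+O(\eps)U\big)(x_i-x_j,x_i-x_k).
\]
The sum is over distinct $i,j,k$, and has $3\binom N3$ terms. Put $\mu=3\binom N3m(F)$. Lemma~\ref{L:expmom} and H\"older's inequality give, for $|\lambda|\le c$ and $\xb\in\Di_N$,
\begin{equation}\label{Vmom}
\E_\xb\exp\Big(\lambda\eps^{-2}\int_0^tV(\Xb_s)\di s\Big)=O\big(t^{\lambda\mu+C\lambda^2+C|\lambda|\eps}\big).
\end{equation}

{\it Step 2: Comparing exponents.} By It\^o's formula, $h(\Xb_t)e^{-\int_0^tV}$ is a martingale when stopped on leaving a compact subset of $\Di_N$. For small $\eps$, both $\sup_{s\le t}h(\Xb_s)$ and $e^{\int_0^t|V|}$ are square integrable, the latter by Lemma~\ref{L:expmom}. Since $h$ vanishes continuously outside $\Di_N$, dominated convergence yields
\begin{equation}\label{mart}
h(\xb)=\E_\xb\big[h(\Xb_t)e^{-\int_0^tV};\,\tau>t\big].
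\end{equation}
Let $q=\eps^{-3/2}$, and let $q'$ be the conjugate exponent. The function $h$ is homogeneous of degree $\upsilon\eps$, and $h^{q'}\le W$ with $\beta=1$. Apply H\"older's inequality in \eqref{mart}, and use \eqref{both} and \eqref{Vmom} with $\lambda=-\sqrt\eps$. Comparing powers of $t$ gives
\[
0\le\upsilon\eps/\al-\theta_N/q'-\mu\eps^2+C\eps^{5/2}.
\]

For the converse, let $\mathcal E=\{\tau>t,\ \Xb_t\in(1+t)^{1/\al}K\}$. By \eqref{both}, $\P_\xb(\mathcal E)=t^{-\theta_N+o(1)}$. By \eqref{mart}, $\E_\xb[e^{-\int_0^tV};\mathcal E]=O(t^{-\upsilon\eps/\al})$. Moreover,
\[
\P_\xb(\mathcal E)\le\E_\xb\big[e^{-\int_0^tV};\mathcal E\big]^{1/q'}\,\E_\xb\big[e^{(q/q')\int_0^tV}\big]^{1/q}.
\]
With \eqref{Vmom}, this gives $\theta_N\ge(\upsilon\eps/\al-\mu\eps^2)/q'-C\eps^{5/2}$. Since $1/q'=1-\eps^{3/2}$, the two bounds imply
\begin{equation}\label{twoterm}
\theta_N=\upsilon(1-1/\al)-\mu\eps^2+O(\eps^{5/2}).
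\end{equation}

{\it Step 3: The constant.} It remains to show that $m(F)\to1$ as $\al\downarrow1$. By dominated convergence,
\[
F(u_1,u_2)\to\frac1\pi\int\log\Big|1+\frac y{u_1}\Big|\,\log\Big|1+\frac y{u_2}\Big|\,\frac{\di y}{y^2}.
\]
The law of $X_1$ converges in total variation to that of a standard Cauchy variable $\mathcal C$. The bound $|F|\le CU$ and the bounded density of $\Delta_1$ give uniform integrability.

Put $\varphi(x)=\E\log|x-\mathcal C|=\frac12\log(1+x^2)$, and let $\Li_1$ be the Cauchy generator. Averaging first over $X^2$ and $X^3$ gives
\[
\lim_{\al\downarrow1}m(F)=\frac1\pi\,\E\int\big(\varphi(\mathcal C+y)-\varphi(\mathcal C)\big)^2\frac{\di y}{y^2}=\E\big[(\Li_1(\varphi^2)-2\varphi\Li_1\varphi)(\mathcal C)\big].
\]
Since $\E\varphi(x+s\mathcal C)=\frac12\log(x^2+(1+s)^2)$, we have $\Li_1\varphi(x)=1/(1+x^2)$. Also $\E\Li_1(\varphi^2)(\mathcal C)$ is the derivative of $\E\varphi(s\mathcal C)^2$ at $s=1$. Integrating by parts, we find that the limit equals
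\[
\frac1\pi\int\log(1+x^2)\frac{x^2-1}{(1+x^2)^2}\di x=\frac1\pi\int\frac{2x^2}{(1+x^2)^2}\di x=1.
\]
Together with \eqref{twoterm}, this proves part (1).
\end{proof}

\begin{proof}[Proof of part \rm(2)]
By Theorem~\ref{T:exp}, $\theta_N(\al)\le\theta_2(\al)+N-2<N-3/2$.

For the lower bound, fix $\beta<2$ and $M>1$. Repeat the proof of \eqref{limsup}, using case (b) of Lemma~\ref{L:conv}. This shows that $\limsup_{\al\uparrow2}A_N(M)$ is at most the value of $\bar A(M)$ for Brownian motion. We also have $\theta_N(\al)\ge\theta_N^\beta\ge-\log A_N(M)/\log M$. Apply Lemma~\ref{L:hvz} with index $2$, let $M\to\infty$, and then let $\beta\uparrow2$. The result is
\[
\liminf_{\al\uparrow2}\theta_N(\al)\ge\min_{0\le k\le N}\Big\{\frac{k(k-1)}4+N-k\Big\}=N-\frac32.\qedhere
\]
\end{proof}

\section{Coalescing heavy-tailed random walks}\label{S:crw}

\subsection{Density and mass}

Let $\mathfrak m_t(x)$ be the number of initial particles that are at $x$ at time $t$. Thus $x\in\xi_t$ if and only if $\mathfrak m_t(x)>0$.

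\begin{lemma}\label{L:mass}
We have $\rho_1(t)\le t^{-1/\al+o(1)}$. Moreover $\E\,\mathfrak m_t(0)^{n+1}\le C_nB_t^n$ for each $n\ge1$ and all large $t$.
\end{lemma}

\begin{proof}
For the first bound we use the block argument of \cite{BG80}. By Lemma~\ref{L:conv} and \eqref{close}, there is $\de>0$ with the following property. For large $s$, two walks at distance at most $b=\lfloor\de B_s\rfloor$ meet by time $s$ with probability at least $1/2$.

At time $u$, pair off the particles in an interval of $b$ sites, leaving at most one unpaired. By translation invariance, $b\rho_1(u+s)$ is at most the expected number of their distinct descendants at time $u+s$. Hence
\[
b\rho_1(u+s)\le b\rho_1(u)-\tfrac14\big(b\rho_1(u)-1\big).
\]
Iteration gives $\rho_1(ns)\le1/b+(3/4)^n$. Now take $n=\lceil(\log t)^2\rceil$ and $s=t/n$.

For the second bound, translation invariance gives
\[
\E\,\mathfrak m_t(0)^{n+1}=\sum_{y_1,\dots,y_n}\P(\text{the particles from }0,y_1,\dots,y_n\text{ have all merged by time }t).
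\]
Construct these particles from independent paths $y_i+S^i$, where $y_0=0$ and $S^i_0=0$. If all have merged, then the pairs of paths that have met form a connected graph. For a fixed spanning tree, the number of $(y_1,\dots,y_n)$ for which every edge $ij$ meets is $\prod_{ij}\mathcal R_{ij}$. Here $\mathcal R_{ij}$ is the number of sites visited by $S^i-S^j$ up to time $t$.

By H\"older's inequality, the sum is at most $C_n\E\mathcal R_{01}^n$. The strong Markov property gives $\E\mathcal R_{01}^n\le n!(\E\mathcal R_{01})^n$. Finally, $\E\mathcal R_{01}\le1+4\E\sup_{s\le t}|S_s|\le CB_t$, by L\'evy's inequality and because $\al>1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:npf}}

We use the negative correlation inequality $\rho_N(\yb,t)\le\rho_1(t)^N$ for distinct sites $y_1,\dots,y_N$. It is due to Arratia \cite{Arr81} for $N=2$; for general $N$ see \cite{BK02} and \cite[Thm~A.1]{Yu25}. Since $p$ is symmetric, time reversal gives
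\begin{equation}\label{rev}
\sum_\yb\P_\yb(\tau>t,\ \Sbf_t=\xb)=\pc(\xb,t).
\end{equation}
If all the $x_i$ are occupied at time $2t$, then some $N$ particles present at time $t$ move to $\xb$ without meeting each other. By \eqref{rev}, Lemma~\ref{L:mass} and Theorem~\ref{T:exp},
\[
\rho_N(\xb,2t)\le\rho_1(t)^N\pc(\xb,t)\le t^{-N/\al-\theta_N+o(1)}.
\]

Conversely, the left side of \eqref{rev} equals $\E\prod_i\mathfrak m_t(x_i)$. Let $b=t^{1/\al+\de}$ with $\de>0$, and distinguish whether $\max_i\mathfrak m_t(x_i)\le b$. For every $n\ge1$,
\[
\pc(\xb,t)\le b^N\rho_N(\xb,t)+Nb^{-n}\,\E\,\mathfrak m_t(0)^{N+n}\le b^N\rho_N(\xb,t)+t^{N/\al-n\de+o(1)}.
\]
For large $n$ the last term is $o(\pc(\xb,t))$. Hence $\rho_N(\xb,t)\ge t^{-N/\al-\theta_N-N\de+o(1)}$. As $\de$ is arbitrary, $\chi_N=N/\al+\theta_N$. The expansion of $\chi_N$ now follows from Theorem~\ref{T:large}.\qed

\end{document}
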